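\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BH{\mathbb H}
\def\calC{\mathcal C}
\def\calD{\mathcal D}
\def\calE{\mathcal E}
\def\calF{\mathcal F}
\def\calK{\mathcal K}
\def\calM{\mathcal M}
\def\calN{\mathcal N}
\def\calO{\mathcal O}
\def\calW{\mathcal W}
\def\s{\sigma}
\def\ts{\tilde\sigma}
\def\tq{\tilde q}
\def\wt{\tilde t}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\sfb{\mathsf b}
\def\e{\mathbf e}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
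\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\Ext{\operatorname{Ext}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sma#1#2#3#4{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
\title{Modularity of multi-dimensional $q$-hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Wheeler proved that Heine's $q$-hypergeometric equation is modular, and conjectured the same for the $q$-holonomic module of every proper $q$-hypergeometric multi-dimensional sum. We prove modularity for series with indeterminate parameters, in any number of summation variables and with any integral quadratic form. For sums without parameters, such as the colored Jones polynomial of a knot, we prove that the module generated by the sum is a subquotient of a modular one. An example shows that this module need not itself be modular, even on a subgroup of finite index. The cocycles are matrices of regularised state integrals.
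\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Summary}
A linear $q$-difference equation is modular, in the sense of Garoufalidis and Wheeler~\cite{GW}, if the $\SL_2(\BZ)$-cocycle of a fundamental solution continues from $\BC\setminus\BR$ to a cut plane. They showed that the generalised $q$-hypergeometric equation has this property~\cite[Thm.~1.4]{GW}, and conjectured it for all proper $q$-hypergeometric multi-dimensional sums~\cite[Conj.~1.11]{GW}. Our answer has three parts.

\begin{itemize}
\item
The conjecture holds when the parameters of the sum are indeterminates, as they are in Heine's equation (Theorem~\ref{thm.nahm} and Corollary~\ref{cor.series}). No convergence, positivity or balancing condition is needed.
\item
A sum without parameters is a linear combination of the entries of a solution of a modular system. Thus the module that it generates is a subquotient of a modular module (Theorem~\ref{thm.sums}).
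\item
The word ``subquotient'' cannot be removed. The module generated by
\be\label{harm}
f(n)=\sum_{k=1}^n q^{2k}\frac{(q;q)_{k-1}^2}{(q;q)_k^2}
\ee
is not modular on any subgroup of finite index (Theorem~\ref{thm.counter}). So the conjecture is false if it is read as a statement about the minimal equation of a sum.
\end{itemize}

\subsection{Motivation}
The cocycles in question come from complex Chern--Simons theory~\cite{GZ}. Their continuation is usually proved by factorising a state integral into $q$-series and $\tq$-series, as in~\cite{GK1}, and matching the result with an explicit basis of solutions. Besides the equations of~\cite{GW}, this has been done for a few knots (see~\cite{AGL} and its references), and by Wheeler for a closed hyperbolic manifold and a family of rank one Nahm sums~\cite{Wh}. Recently, Garoufalidis, Radchenko and Wheeler~\cite{GRW} constructed a cocycle for the sums $\sum_k(-1)^{Ak}q^{Ak(k+1)/2}/(q;q)_k^B$ from one-dimensional state integrals. The infinite families treated in these papers all have a single summation variable.

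With several variables and an arbitrary quadratic form, the series may diverge, no basis of solutions is at hand, and the state integral has no evident contour of convergence. We therefore do not factorise the integral. We use the difference equations to define it, we compute its rank at $\tau=1$, and we deduce the relations of $\SL_2(\BZ)$ from its growth.

\subsection{Definition and properties}
Let $\e(x)=e^{2\pi ix}$ and $\BC'=\BC\setminus(-\infty,0]$. For $z\in\BC^N$ and $\tau\in\BC'$ put
\[
t=\e(z),\quad q=\e(\tau),\quad \wt=\e(z/\tau),\quad \tq=\e(-1/\tau),\quad \sfb=\sqrt\tau,\quad \Re\sfb>0.
\]
We write $q^kt=(q^{k_i}t_i)_i$, $\BN=\BZ_{\ge0}$, and $\delta_i$ for the unit vectors of $\BZ^N$. An element $\gamma=\sma abcd$ of $\SL_2(\BZ)$ acts by $\gamma(z,\tau)=(z/j_\gamma,\gamma\tau)$, where $j_\gamma=c\tau+d$. For $c\neq0$ let $\BC_\gamma=\{\tau: j_\gamma\in\BC'\}$. As usual, $S=\sma0{-1}10$ and $T=\sma1101$.

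A \emph{module} will be a finite-dimensional $\BQ(q,t)$-vector space with commuting invertible operators $\s_i$, semilinear for $t_i\mapsto qt_i$. A basis $e$ gives matrices $A_k\in\GL_r(\BQ(q,t))$ with $\s^ke=A_ke$, and hence a system
\be\label{system}
X(q^kt,q)=A_k(t,q)X(t,q),\qquad k\in\BZ^N.
\ee
If $U(t,q)$ is a fundamental solution, with any weights, then its cocycle $\Om_\gamma=(U|\gamma)U^{-1}$ satisfies
\begin{align}
\Om_{\gamma\gamma'}(z,\tau)&=\Om_\gamma(\gamma'(z,\tau))\,\Om_{\gamma'}(z,\tau),\label{coc}\\
\Om_\gamma(z+m+n\tau,\tau)&=A_{dn-cm}(\gamma(z,\tau))\,\Om_\gamma(z,\tau)\,A_n(z,\tau)^{-1},\qquad m,n\in\BZ^N.\label{inter}
\end{align}
We will construct the cocycle first and $U$ afterwards. This requires control of growth in the strips
\[
\Sigma_\rho=\{z\in\BC^N: |\Re(z_i/\sfb)|\le\rho\text{ for all }i\}.
\]

\begin{definition}\label{def.strong}
A meromorphic function $Y$ on $\BC^N\times\BC'$ is \emph{tempered} if, for every compact $\calK\subset\BC'$ and every $\rho$, there are nonzero polynomials $P,\tilde P\in\BQ[q,t]$, a nonzero holomorphic function $h$ on $\BC'$ and a constant $C$ such that
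\[
h(\tau)P(t,q)\tilde P(\wt,\tq)\,Y(z,\tau)
\]
is holomorphic and bounded by $Ce^{C|z|}$ for $\tau\in\calK$, $z\in\Sigma_\rho$. We also require the edges of the Newton polytopes in $t$ of $P$ and $\tilde P$ to lie in a finite set of directions independent of $\calK$ and $\rho$. (This is automatic for $N=1$.)

A module is \emph{strongly modular} if there are invertible meromorphic matrices $\Om_\gamma$ on $\BC^N\times(\BC\setminus\BR)$ that satisfy \eqref{coc} and \eqref{inter}, such that $\Om_T=I$ and the entries of $\Om_S$ extend to tempered functions.
\end{definition}

Strongly modular modules are modular in the sense of~\cite[Def.~1.1]{GW}, as the next statement shows.

\begin{proposition}\label{prop.UV}
Let $\Om$ be as in Definition~\ref{def.strong}.

\noindent(a) If $c\ne0$, then $\Om_\gamma$ extends meromorphically to $\BC^N\times\BC_\gamma$. For non-real $\tau$ and very general $(z_2,\dots,z_N,\tau)$, its poles in $z_1$ lie in finitely many cosets of $\BZ+\tau\BZ$.

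\noindent(b) There are meromorphic fundamental solutions $U$ and $V$ on $\BC^N\times(\BC\setminus\BR)$, adapted to the slope filtrations at $t_1=0$ and $t_1=\infty$, with $\Om_\gamma=(U\circ\gamma)U^{-1}=(V\circ\gamma)V^{-1}$. In particular, the monodromy $V^{-1}U$ is invariant under $\SL_2(\BZ)$.
\end{proposition}

\noindent Some comments are in order.

\noindent 1. ``Very general'' means outside a countable union of proper analytic subsets. The cosets in (a) may move with $\tau$ and with the other variables.

\noindent 2. Tempered functions form a ring that contains $\BQ(q,t)$, $\BQ(\tq,\wt)$ and the meromorphic functions of $\tau$. Hence strong modularity does not depend on the basis, and passes to direct sums and tensor products.

\noindent 3. Given finitely many tempered functions and nonzero polynomials, we call $\om\in\BZ^N$ \emph{generic} if it is orthogonal to none of the edge directions involved. Each polynomial then has a single monomial in $t$ of least $\om$-degree, and a single one of greatest $\om$-degree.

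\subsection{Multi-dimensional $q$-hypergeometric equations are modular}
Let $B$ be a symmetric integer $N\times N$ matrix with rows $B_i$ and diagonal $\nu\in\BZ^N$. The formal Nahm series (see~\cite{GSWZ,GZ})
\be\label{FB}
F_B(t,q)=\sum_{k\in\BN^N}c_B(k)\,t^k,\qquad
c_B(k)=\frac{(-1)^{\nu\cdot k}q^{(k\cdot Bk+\nu\cdot k)/2}}{(q;q)_{k_1}\cdots(q;q)_{k_N}},
\ee
is annihilated by the operators
\be\label{Ri}
R_i=1-\s_i-(-q)^{\nu_i}t_i\s^{B_i},\qquad i=1,\dots,N.
\ee
Let $\calD=\BQ(q,t)\langle\s^{\pm1}\rangle$ and $M_B=\calD/\sum_i\calD R_i$.

\begin{theorem}\label{thm.nahm}
Let $B$ be any symmetric integer matrix.

\noindent{\rm(a)} The module $M_B$ is irreducible, and its dual is $M_{I-B}$. Its rank is the number of solutions, for generic $t$, of
\be\label{nahmeq}
1-x_i=(-1)^{\nu_i}t_ix^{B_i},\qquad i=1,\dots,N.
\ee
{\rm(b)} The module $M_B$ is strongly modular.

\noindent{\rm(c)} Suppose that $F_B$ converges near $t=0$, locally uniformly for $0<|q|<1$. Then the vector $X=(e_jF_B)_j$ satisfies $X\circ\gamma=\Om_\gamma X$ for $\Im\tau>0$.
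\end{theorem}

\begin{corollary}\label{cor.series}
For any integral linear forms $\ell_1,\dots,\ell_p$ and any signs, the module in the variables $(t,a)$ generated by
\be\label{series}
\sum_{k\in\BN^N}c_B(k)\,t^k\prod_{j=1}^p(a_j;q)_{\ell_j(k)}^{\pm1}
\ee
is strongly modular.
\end{corollary}

For $N=1$, $B=0$ and $\ell_j(k)=k$, this contains the modularity of the equation of ${}_r\phi_{r-1}$ proved in~\cite{GW}. It also covers the confluent series ${}_r\phi_s$ and the $q$-analogues of the series of Appell, Lauricella and Horn. Unlike~\cite{GW}, we do not give closed formulas for $U$, $V$ or the monodromy.

\subsection{Sums without parameters}
By a \emph{proper $q$-hypergeometric sum} we mean a finite linear combination, over some field $\BC(q^{1/D})$, of sequences
\be\label{proper}
f(n)=\sum_{k\,:\,(n,k)\in\Pi}\zeta_0^{\ell_0(n,k)}q^{Q(n,k)}\prod_{j=1}^p(\zeta_jq^{\alpha_j};q)^{\pm1}_{\ell_j(n,k)}.
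\ee
Here $\Pi$ is the set of lattice points of a rational polyhedron in $\{n\ge0\}$, with finitely many points above each $n$. The polynomial $Q$ is rational of degree at most two, the $\zeta_j$ are roots of unity, and $\alpha_j\in\BQ_{>0}$. The $\ell_j$ are integral affine forms, and $\ell_1,\dots,\ell_p\ge0$ on $\Pi$.

Two modules in one variable belong to $f$. One is generated by the germ of $f$ at $n=+\infty$, with $t=q^n$. The other is generated by the series $\sum_nf(n)t^n$.

\begin{theorem}\label{thm.sums}
Let $M$ be either module of a proper $q$-hypergeometric sum.

\noindent{\rm(a)} $M$ is a subquotient of a strongly modular module.

\noindent{\rm(b)} For each irreducible constituent $M_0$ of $M$ there are $m\ge1$ and a subgroup $\Gamma\subset\SL_2(\BZ)$ of finite index with the following property. The module $M_0^{\oplus m}$ has a $\Gamma$-cocycle that satisfies \eqref{inter} and extends meromorphically to $\BC\times\BC_\gamma$ for every $\gamma\in\Gamma$ with $c\ne0$.
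\end{theorem}

\begin{theorem}\label{thm.counter}
For the module generated by the sequence \eqref{harm}, and for any $\gamma$ with $c\neq0$, Equation~\eqref{inter} has no invertible meromorphic solution on $\BC\times\BC_\gamma$.
\end{theorem}

These two theorems show that modularity does not pass to subquotients, contrary to~\cite[Lem.~1.3(b)]{GW}. The reason is that a basis of solutions adapted to the slope filtration need not be adapted to a given submodule.

We give two applications. The second extends to all ranks the quantum modularity of Nahm sums found in~\cite{Wh}, with a cocycle that is allowed to have poles.

\begin{corollary}\label{cor.appl}
(a) The module generated by the colored Jones polynomial of any knot is a subquotient of a strongly modular module.

\noindent(b) Let $Q$ be a rational quadratic polynomial with positive definite quadratic part. Then $\sum_{k\in\BN^N}q^{Q(k)}/\prod_i(q;q)_{k_i}$ is a $\BQ(q^{1/D})$-linear combination of the entries of a meromorphic vector $Y$ on the upper half-plane such that $Y(\gamma\tau)=\Om_\gamma(\tau)Y(\tau)$. Here $\Om$ is an $\SL_2(\BZ)$-cocycle, and $\Om_\gamma$ is meromorphic on $\BC_\gamma$ for $c\neq0$.
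\end{corollary}

We do not decide whether the minimal equation of the colored Jones polynomial is itself always modular, or whether one can take $m=1$ in Theorem~\ref{thm.sums}(b).

\section{Cocycles and fundamental matrices}

\subsection{Moving towards $t=0$}
The following identity will be used several times. For $\tau\notin\BR$ and $R\in\BR$ put
\[
n_R(\tau)=\operatorname{sgn}(\Im\tau)\big\lfloor R/\sqrt{|\Im\tau|}\big\rfloor,
\]
so that $q^{n_R}\to0$ as $R\to+\infty$, and $n_R(\tau+1)=n_R(\tau)$. Let $n=n_R(\tau)$ and $\tilde n=n_R(-1/\tau)$. If $\Theta$ satisfies \eqref{inter} for $\gamma=S$, then for every $\om\in\BZ^N$
\be\label{ray}
A_{\tilde n\om}(\wt,\tq)\,\Theta(z,\tau)\,A_{n\om}(t,q)^{-1}=\Theta\big(z+(n\tau-\tilde n)\om,\tau\big).
\ee
Since $\tau-|\tau|=2i\sfb\Im\sfb$, we have
\be\label{ray2}
n\tau-\tilde n=i\sfb\,\kappa R+O(1),\qquad \kappa=2|\Im\sfb|/\sqrt{|\Im\tau|}>0.
\ee
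So the argument on the right of \eqref{ray} stays in one strip $\Sigma_\rho$. If $\Theta$ is tempered, then \eqref{ray} is $O(e^{C|R|})$ at a very general point. If moreover $\om$ is generic, then for $\tau$ outside a discrete set it is holomorphic for large $|R|$, and the bound is locally uniform in $(z,\tau)$.

\subsection{Proof of Proposition~\ref{prop.UV}}
The extension in (a) is~\cite[Thm.~1.2(c)]{GW}, and we recall the argument. If $c>0$, write $\gamma=T^nS\gamma'$ with $\gamma'=\sma cd{c'}{d'}$ and $0\le c'<c$. When $c\tau+d>0$, we have $c'\tau+d'=(c'(c\tau+d)+1)/c>0$ and $\gamma'\tau>0$. So $\Om_\gamma=(\Om_S\circ\gamma')\Om_{\gamma'}$ extends, by induction on $c$. For $c<0$ use $\Om_\gamma=(\Om_{\gamma^{-1}}\circ\gamma)^{-1}$.

The matrix $\Om_S$ has finitely many poles in $z_1$ in each strip, so by \eqref{inter} its poles lie in finitely many cosets. The same follows for each $\Om_\gamma$, since $\gamma$ is a word in $S$, $T$ and $T^{-1}$.

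For (b) we treat the upper half-plane $\BH$; the lower one is the same. By \eqref{coc} and \eqref{inter}, the group $G=\BZ^{2N}\rtimes\SL_2(\BZ)$ acts on meromorphic vectors on $\BC^N\times\BH$. We need an invariant basis adapted to the filtration.

\noindent{\bf Step 1.}
The slope filtration at $t_1=0$ orders solutions by their growth. At a very general point it is the flag
\[
\calF^\alpha=\{X\in\BC^r:\log\|A_{n_R\delta_1}X\|\le\alpha R^2+O(R)\text{ as }R\to+\infty\}.
\]
By Adams' lemma~\cite{Sa,RSZ}, this flag is given by convergent Laurent series in $t_1$. The factorisation by slopes divides only by the vertex coefficients of the Newton polygon, and converges locally uniformly in the parameters where these do not vanish. So the flag is meromorphic where $(t_2,\dots,t_N,q)$ avoids an algebraic hypersurface.

The flag is invariant under $\BZ^{2N}$ and $T$. By \eqref{ray} with $\om=\delta_1$, the matrix $\Om_S$ maps $\calF^\alpha$ into $\calF^\alpha$, and $S^4=I$ gives equality. No $G$-orbit stays in the hypersurface, so the flag is meromorphic everywhere.

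\noindent{\bf Step 2.}
Let $\om$ be generic for $\Om_S$ and the $A_{\pm\delta_i}$. Let $\calE$ be the sheaf of vectors $X$ such that $A_{n\om}X$ is holomorphic for all large $n$. Away from finitely many values of $q$, this is a vector bundle, invariant under $\BZ^{2N}$ and $T$. By \eqref{ray}, $\Om_S$ preserves $\calE$ away from a discrete set of $\tau$. Hence each $\Om_\gamma$ is an isomorphism of $\calE$ away from a discrete set of $\tau$.

Cover $\BH/\Gamma(3)$ by a locally finite family of closed discs, with lifts to $\BH$ that avoid the bad values of $q$. The bundles over two discs agree except over finitely many points. Remove each such point from all but one of the open discs. The bundles then glue to a vector bundle on $(\BC^N\times\BH)/(\BZ^{2N}\rtimes\Gamma(3))$, in which the flag defines coherent subsheaves.

\noindent{\bf Step 3.}
This manifold is projective over a Stein curve. By Grauert's direct image theorem and Cartan's Theorem A, each of these subsheaves is generically spanned by global meromorphic sections. The finite group $\SL_2(\BZ)/\Gamma(3)$ acts faithfully on the field of meromorphic functions, so Hilbert's Theorem 90 gives an invariant basis of each step of the flag. This constructs $U$. Taking $R\to-\infty$ in Step 1 gives $V$.\qed

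\section{Nahm series}
In this section we prove Theorem~\ref{thm.nahm} and Corollary~\ref{cor.series}.

\subsection{Generators}
Let $\calW=\BQ[q^{\pm1}]\langle t^{\pm1},\s^{\pm1}\rangle$ and $\calN_B=\calW/\sum_i\calW R_i$. Then $M_B$ is a localisation of $\calN_B$. Sending $\s$ to $x$ gives
\[
\calN_B/(q-1)\calN_B=\BQ[x_i^{\pm1},(1-x_i)^{-1}],\qquad t_i=t_i(x):=(-1)^{\nu_i}(1-x_i)x^{-B_i}.
\]
The Jacobian of $t(x)$ at $x=(1,\dots,1)$ is nonzero. So $\BQ(x)$ is a finite extension of $\BQ(t)$, and its degree $r$ is the generic number of solutions of \eqref{nahmeq}. Choose a basis $x^{k_1},\dots,x^{k_r}$ with $k_1=0$, and put $e_j=\s^{k_j}\in\calN_B$.

\begin{lemma}\label{lem.gen}
There is $P_0\in\BQ[q,t]$ with $P_0(t,1)\ne0$ such that every $u\in\calN_B$ satisfies
\[
Pu\in\textstyle\sum_j\BQ[q^{\pm1},t^{\pm1}]\,e_j
\]
for some product $P$ of shifts $P_0(q^kt,q)$.
\end{lemma}

\begin{proof}
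We lift from $q=1$ the toric argument behind Bernstein's theorem~\cite{Be}. Let $f_i=1-x_i-(-1)^{\nu_i}t_ix^{B_i}$. Take a smooth projective toric variety over $\BQ(t)$ whose fan refines the normal fans of the Newton polytopes of the $f_i$. The monomials $1,x_i,x^{B_i}$ span a linear system without base points in a line bundle $\calO(D_i)$. After rescaling the equations and the $x_i$, the $f_i$ are generic members of these $N$ systems. So they have no common zero on the toric boundary, which has dimension $N-1$.

Let $D$ be an ample effective divisor whose support is the boundary. The map
\[
(1,f_1,\dots,f_N):\calO(-D)\oplus\textstyle\bigoplus_i\calO(-D_i)\to\calO
\]
is onto. By Serre vanishing, for $n>n_0$,
\be\label{serre}
H^0(nD)=H^0((n-1)D)+\textstyle\sum_if_i\,H^0(nD-D_i).
\ee
These spaces have monomial bases. Let $E_n\subset\BZ^N$ be the finite set of exponents for $H^0(nD)$; these sets exhaust $\BZ^N$.

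Let $O$ be the localisation of $\BQ[q,t]$ at the prime $(q-1)$. The element $\s^kR_i$ involves only $\s^k,\s^{k+\delta_i},\s^{k+B_i}$, and reduces to $x^kf_i$. Apply Nakayama's lemma and \eqref{serre} to the free $O$-module on $E_n$. It shows that in $O\otimes\calN_B$ the monomials of $E_n$ are combinations of those of $E_{n-1}$. So $O\otimes\calN_B$ is finitely generated, and by Nakayama's lemma again it is generated by the $e_j$.

Choose $P_0$ so that $P_0\s_i^{\pm1}e_j$ lies in the stated span for all $i,j$. Since $e_1=1$, iteration gives the lemma.
\end{proof}

\subsection{Self duality}
A direct calculation gives
\be\label{qinv}
-\s_i\cdot R_i^{I-B}(q^{-1},t,\s^{-1})=R_i^B(q,t,\s).
\ee
So inverting $q$ and $\s$ turns $M_{I-B}$ into $M_B$. The next lemma says that linear duality does the same. For Heine's equation this is due to Beukers and Jouhet~\cite{BJ}.

\begin{lemma}\label{lem.dual}
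$M_B^\vee\cong M_{I-B}$.
\end{lemma}

\begin{proof}
The elements $y_i=(-q)^{\nu_i}t_i\s^{B_i}$ commute, and $\s_iy_j=q^{\delta_{ij}}y_j\s_i$. So $\BQ(q)\otimes\calW$ is the tensor product of the $N$ domains generated by $y_i^{\pm1},\s_i^{\pm1}$, and $R_i=1-\s_i-y_i$ lies in the $i$th factor. Hence the Koszul complex of the $R_i$ is a free resolution. After localising, it gives $\Ext^N_\calD(M_B,\calD)=\calD/\sum_iR_i\calD$.

On the other hand, $M_B$ is finite-dimensional by Lemma~\ref{lem.gen}. Therefore
\[
\Ext^N_\calD(M_B,\calD)=H^N(\BZ^N,M_B^\vee\otimes\calD)=(M_B^\vee\otimes\calD)_{\BZ^N}=M_B^\vee,
\]
where right modules become left modules through the anti-involution $t\mapsto t$, $\s\mapsto\s^{-1}$. This sends $R_i$ to $R_i^*=1-\s_i^{-1}-(-1)^{\nu_i}t_i\s^{-B_i}$. The lemma follows from $-\s_iR_i^*=\s^\nu R_i^{I-B}\s^{-\nu}$.
\end{proof}

\subsection{State integral}
Let $\Phi_\sfb$ be Faddeev's quantum dilogarithm~\cite{Fa}, and put
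\[
\varphi(w)=\Phi_\sfb\Big(\frac{i\sfb}2+\frac i{2\sfb}+\frac{iw}\sfb\Big),\qquad\text{so that}\qquad
\varphi(w)=\frac{(q\,\e(w);q)_\infty}{(\e(w/\tau);\tq)_\infty}\quad(\Im\tau>0).
\]
We use the following standard facts; see~\cite[App.~A]{AK}. The function $\varphi$ is meromorphic on $\BC\times\BC'$, with poles in $\BN+\BN\tau$ and zeros in $-1-\tau-\BN-\BN\tau$. It satisfies
\[
\varphi(w-\tau)=(1-\e(w))\varphi(w),\qquad\varphi(w-1)=(1-\e(w/\tau))\varphi(w).
\]
Finally, $\varphi^{\pm1}=O(e^{C|w|})$ at infinity in each strip, locally uniformly in $\tau$.

For $w\in\BC^N$ let
\[
\psi(w)=\e\Big(\frac{w\cdot Bw+(1+\tau)\,\nu\cdot w}{2\tau}\Big)\prod_i\varphi(w_i),\qquad
\calC=\Big(-\frac{1+\tau}2+i\sfb\BR\Big)^N.
\]
Then $\psi$ has at most exponential growth on $\calC$, and
\be\label{psi}
\begin{aligned}
(1-\e(w_i))\,\psi(w)&=(-1)^{\nu_i}\e(B_i\cdot w)\,\psi(w-\tau\delta_i),\\
(1-\e(w_i/\tau))\,\psi(w)&=(-1)^{\nu_i}\e(B_i\cdot w/\tau)\,\psi(w-\delta_i).
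\end{aligned}
\ee
The state integral is formally $\int_\calC\psi(w)\e(z\cdot w/\tau)\,dw$. Following the point of view of~\cite{AK,Di}, we treat it as the Fourier transform of a distribution. We will show that this transform is a meromorphic function.

Let $\calW'$ be a second copy of $\calW$, with generators $t',\s'$ and parameter $q'=\e(1/\tau)$. Primes will denote the corresponding copies of $\calN_B$, $M_B$ and $e_j$.

\begin{proposition}\label{prop.Z}
There is a pairing $Z$ from $M_B\times M_B'$ to tempered functions with the following properties. It is $\BQ(q,t)$-linear in the first variable and $\BQ(q',t')$-linear in the second, where $t'$ acts as $\wt$. Moreover,
\be\label{Zshift}
Z(\s^ku,\s'^lu')(z,\tau)=Z(u,u')(z+k\tau+l,\tau)\qquad\text{and}\qquad\det Z(e_i,e_j')\ne0.
\ee
\end{proposition}

\begin{proof}[Construction of $Z$]
Consider entire functions $g$ that decay faster than every exponential in every strip, and put $\langle g\rangle=\int_\calC\psi g\,dw$. The algebras $\calW$ and $\calW'$ act on such functions on the right, and commute, by
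\[
\begin{aligned}
(g\cdot t_i)(w)&=g(w+\tau\delta_i),&\quad (g\cdot\s_i)(w)&=\e(w_i)g(w),\\
(g\cdot t_i')(w)&=g(w+\delta_i),&\quad (g\cdot\s_i')(w)&=\e(w_i/\tau)g(w).
\end{aligned}
\]
Moving $\calC$ by $-\tau\delta_i$ or $-\delta_i$ crosses no pole of $\psi$. So \eqref{psi} gives $\langle g\cdot R_i\rangle=\langle g\cdot R_i'\rangle=0$. Hence $\langle g\cdot uu'\rangle$ depends only on the classes of $u$ in $\calN_B$ and of $u'$ in $\calN_B'$.

We now insert a Gaussian cut-off with centre $\xi\in\BC^N$. For $v\in\calW\otimes\calW'$ put
\[
g_{z,\xi}(w)=\e(z\cdot w/\tau)\exp\big(\pi(w-\xi)^2/\tau\big),\qquad V_v(z,\xi)=\langle g_{z,\xi}\cdot v\rangle.
\]
This is holomorphic in $(z,\xi,\tau)\in\BC^N\times\BC^N\times\BC'$, and
\begin{gather}
V_{t^kt'^lv}(z,\xi)=t^k\wt^{\,l}\,V_v(z,\xi-k\tau-l),\qquad V_{\s^k\s'^lv}(z,\xi)=V_v(z+k\tau+l,\xi),\label{V1}\\
V_{\s^kv}(z,\xi)=\e(k\cdot\xi)\,e^{\pi\tau k^2}\,V_v(z,\xi-i\tau k).\label{V2}
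\end{gather}
The last identity comes from completing the square.

Fix $\calK$ and $\rho$. Say that $v$ has \emph{rate} $a\in\BR$ if for every $\rho'$ there is $C$ with
\[
|V_v(z,\xi)|\le Ce^{C|z|+a|\xi|},\qquad\tau\in\calK,\quad z\in\Sigma_\rho,\quad\xi\in\Sigma_{\rho'}.
\]
Note that $a$ may not depend on $\rho'$. Every $v$ has a finite rate, since along $\calC$ we integrate a function of exponential growth against a Gaussian centred within bounded distance of $\xi$. By \eqref{V1}, multiplying $v$ on the left by an element of $\BQ[q^{\pm1},t^{\pm1}]$ preserves any such bound.

We claim that for $u\in\calW$ and $u'\in\calW'$ there is a product $P$ of shifts of $P_0$ such that $Puu'$ has negative rate. Let $a$ be a common rate of the finitely many elements $e_ju'$. For each $k\in\BZ^N$, Lemma~\ref{lem.gen} applied to $\s^ku$ gives a product $P_k$ of shifts of $P_0$ such that $\s^kP_kuu'$ has rate $a$. By \eqref{V2},
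\[
|V_{P_kuu'}(z,\xi)|\le Ce^{C|z|+a|\xi|}\,|\e(k\cdot\xi)|^{-1}
\]
on every $\Sigma_{\rho'}$. Let $P$ be the product of the $P_k$ for $k=\pm n\delta_i$. Then $V_{Puu'}$ satisfies all $2N$ of these bounds. For these $k$ we have $\max_k|\e(k\cdot\xi)|\ge C^{-1}e^{\beta n|\xi|}$ on $\Sigma_{\rho'}$, where $\beta>0$ depends only on $\calK$. Taking $n$ large proves the claim.

Now define, for $\tau\in\calK$ and $z\in\Sigma_\rho$,
\be\label{Zdef}
Z(u,u')(z,\tau)=\frac1{P(t,q)}\int_{i\sfb\BR^N}V_{Puu'}(z,\xi)\,d\xi.
\ee
If $v$ has negative rate, then \eqref{V1} and Cauchy's theorem give $\int V_{t^kt'^lv}\,d\xi=t^k\wt^{\,l}\int V_v\,d\xi$. So \eqref{Zdef} is the same for all nonzero polynomials $P$ that give a negative rate, and it has the stated linearity. Letting $\calK$ and $\rho$ grow, we obtain a tempered function. The first part of \eqref{Zshift} follows from \eqref{V1}, and $Z$ extends to $M_B\times M_B'$ by linearity.
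\end{proof}

\subsection{Determinant}
To finish the proof of Proposition~\ref{prop.Z}, we show that the determinant is nonzero at $\tau=1$. This choice is suggested by the evaluation of state integrals at rational points in~\cite{GK2}.

Since $P_0(t,1)\neq0$, we may put $\tau=1$ in \eqref{Zdef}. There the actions of $\calW$ and $\calW'$ coincide and are commutative. So $Z(u,u')(z,1)=Z_1(uu')(z)$ for a $\BQ(t)$-linear map
\[
Z_1:\BQ(x)\to\calM(\BC^N),\qquad Z_1(x^ku)(z)=Z_1(u)(z+k),
\]
where $\calM$ denotes meromorphic functions.

First, $Z_1(1)\neq0$. Indeed, let $P$ be as in \eqref{Zdef} for $u=u'=1$. By \eqref{psi} and a shift of the contour, $\langle g\cdot P\rangle=\int_\calC\psi_Pg\,dw$, where $\psi_P(w)=P(t(\e(w)),1)\psi(w)$. This function is nonzero and has exponential growth. Suppose that $\int V_P(z,\xi)\,d\xi$ vanishes on $i\BR^N$, and integrate it against translates of a Gaussian in $z$. By Fubini's theorem, $\psi_P$ times a Gaussian has zero Fourier transform, which is impossible.

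The kernel of the form $(u,u')\mapsto Z_1(uu')$ is therefore a proper ideal of the algebra $\calM(\BC^N)\otimes_{\BQ(t)}\BQ(x)$. It is stable under the translations $z\mapsto z+k$ of the first factor, because $x^k$ is a unit. Its reduced echelon basis is then invariant, and so lies in $\calM((\BC^\times)^N)\otimes_{\BQ(t)}\BQ(x)$. This last algebra is a field, since $x\mapsto t(x)$ is a connected finite covering over a Zariski open set. So the kernel is zero, and $\det Z_1(x^{k_i+k_j})\ne0$.\qed

\begin{proof}[Proof of Theorem~\ref{thm.nahm}(a)]
The $e_j$ span $M_B$ by Lemma~\ref{lem.gen}, and are independent by \eqref{Zshift}. So $M_B$ has rank $r$, and $O\otimes\calN_B$ is a free $O$-lattice in it. A nonzero submodule meets this lattice in a direct summand. Its reduction modulo $q-1$ is a nonzero $\BQ(t)$-subspace of $\BQ(x)$ stable under all $x_i^{\pm1}$, hence is all of $\BQ(x)$. So $M_B$ is irreducible. Its dual is given by Lemma~\ref{lem.dual}.
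\end{proof}

In particular, $u\mapsto uF_B$ is injective on $M_B$. Thus the entries of the formal solution $X=(F_B(q^{k_j}t,q))_j$ of \eqref{system} are linearly independent over $\BQ(q,t)$.

\subsection{Normalisation}
Apply Proposition~\ref{prop.Z} to $I-B$. By Lemma~\ref{lem.dual}, its first argument ranges over $M_B^\vee$, with dual basis $e_i^\vee$. By \eqref{qinv}, its second argument ranges over $M_B$ in the variables $(\wt,\tq)$, on which $\ts_i=\s_i'^{-1}$ acts by $z\mapsto z-\delta_i$. Put
\be\label{Theta}
\Theta_{ji}=Z(e_i^\vee,\ts^{k_j}).
\ee
Then $\Theta$ is tempered and invertible, and satisfies \eqref{inter} for $\gamma=S$:
\[
\Theta(z+k\tau-l,\tau)=A_l(\wt,\tq)\,\Theta(z,\tau)\,A_k(t,q)^{-1}.
\]
Its first row $\Theta_1$ is annihilated by the operators $R_i(\tq,\wt,\ts)$, and its $j$th row is $\ts^{k_j}\Theta_1$.

We now show that $\Theta$ maps the formal solution $X$ to a multiple of itself. Let $X_K$ be the truncation of $X$ in total degree $K$. Fix a generic $\om$ with positive entries. Write $Y=O_\rho(e^{-aR})$ if $Y(z+i\sfb R\om,\tau)=O(e^{-aR})$ as $R\to+\infty$, uniformly for $z$ in compact subsets of $\Sigma_\rho$. Along these rays all $t_i$ and $\wt_i$ decay exponentially.

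\begin{lemma}\label{lem.lambda}
There is a meromorphic function $\lambda$ on $\BC'$ with the following property. For very general non-real $\tau$, all $\rho,L>0$ and all sufficiently large $K$,
\[
\Theta(z,\tau)X_K(t,q)=\lambda(\tau)X_K(\wt,\tq)+O_\rho(e^{-LR}).
\]
\end{lemma}

\begin{proof}
We first define $\lambda$ on a closed disc $\calK\subset\BC'$. Let $Y=\Theta_1X_K$, and take $\rho$ large. Call $\tau\in\calK$ \emph{special} if it is a pole of $X_K$, a zero of $h$, or a zero of the lowest coefficient of one of the denominators of $\Theta$ or $A_{\delta_i}^{-1}$. There are finitely many special points. Locally uniformly away from them, $\Theta$ and $A_{\delta_i}^{-1}$ are $O_\rho(e^{CR})$, with $C$ independent of $K$. Since $X$ is a formal solution, for large $K$ we get
\be\label{per}
(\s_i-1)Y=\Theta_1\big(A_{\delta_i}^{-1}\s_iX_K-X_K\big)=O_\rho(e^{-LR}).
\ee
Consider the mean value
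\[
\overline Y(R)=\int_{[0,1]^N}Y(i\sfb R\om+\tau\theta,\tau)\,d\theta.
\]
Its derivative in $R$ is a linear combination of integrals of \eqref{per} over faces of the cube. Hence $\overline Y(R)=\lambda(\tau)+O(e^{-LR})$, where $\lambda$ is holomorphic away from the special points. It does not depend on the large integer $K$, so the functions on different discs agree.

Let $\tau_0$ be special. Expand $1/P$ and $1/\tilde P$ in geometric series about their lowest monomials, and truncate at a high order. On a small circle about $\tau_0$ this changes $\overline Y(R)$ by $O(e^{-R})$. After multiplication by a power of $\tau-\tau_0$ independent of $R$, the new mean is holomorphic inside the circle. By the maximum principle, $\lambda$ is meromorphic at $\tau_0$.

Now fix a very general $\tau\notin\BR$. We use a quantitative form of Liouville's theorem. For $\rho$ large and $E$ tempered,
\be\label{liou}
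\left.\begin{aligned}
(\s_i-1)E&=O_\rho(e^{-aR})\\ (\ts_i-1)E&=O_{\rho/2}(e^{-aR})\\ \overline E(R)&=O(e^{-aR})
\end{aligned}\right\}\quad\Longrightarrow\quad E=O_\rho(e^{-aR}).
\ee
To see this, note that the maximum of a holomorphic function on $[0,1]^N+\tau[0,1]^N$ is bounded by a constant times its mean and its $2N$ differences on a fixed larger compact set. Otherwise Montel's theorem would give a nonzero entire periodic function of mean zero. The bound then spreads to compact subsets of $\Sigma_\rho$ by steps $\pm\delta_i$ inside $\Sigma_{\rho/2}$ and steps $\pm\tau\delta_i$ inside $\Sigma_\rho$.

Take $E=Y-\lambda F_K(\wt,\tq)$, where $F_K$ is the first entry of $X_K$. The mean of $F_K(\wt,\tq)$ is $1$, so the first and third conditions of \eqref{liou} hold with $a=L$. The equations of $\Theta_1$ give
\[
(1-\ts_i)E=(-\tq)^{\nu_i}\,\wt_i\,\ts^{B_i}E+O_\rho(e^{-LR}).
\]
Here $\wt_i=O_\rho(e^{-\beta R})$ with $\beta=2\pi\Re(1/\sfb)>0$. So, for $\rho$ large, \eqref{liou} improves a bound $E=O_\rho(e^{-aR})$ to one with exponent $\min(a+\beta,L)$. We start from $a=-C$ and reach $L$ in finitely many steps. This proves the lemma for the first row. The others follow by applying $\ts^{k_j}$.
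\end{proof}

\subsection{The cocycle relations}
Assign $\Theta$ to the letter $S$ and $I$ to the letters $T^{\pm1}$, and extend to words by \eqref{coc}. Do the same with the scalar $\lambda$ in place of $\Theta$.

\begin{lemma}\label{lem.rel}
Let $J$ and $\Lambda$ be the matrix and the scalar assigned to a word $g_m\cdots g_1$ that equals $I$ in $\SL_2(\BZ)$. Then $J=\Lambda I$ on $\BC^N\times(\BC\setminus\BR)$.
\end{lemma}

\begin{proof}
As in Birkhoff's treatment of the connection problem~\cite{Bi}, we first deduce rationality from growth. By \eqref{inter}, $J$ is a function of $t$, and $J(q^kt)=A_kJA_k^{-1}$. Fix a very general $\tau$. Let $(z_0,\tau_0)=(z,\tau)$ and $(z_i,\tau_i)=g_i(z_{i-1},\tau_{i-1})$, and put
\[
p_i=\big(z_i+n_R(\tau_i)\tau_i\om,\ \tau_i\big),\qquad\text{so that }p_m=p_0.
\]
Insert $A_{n_R(\tau_i)\om}(z_i,\tau_i)$ and its inverse between consecutive factors of $J$. This writes $J(p_0)$ as a product of matrices \eqref{ray}, one for each letter $g_i=S$. At the point where that factor is evaluated, $t$ is the multiplicative coordinate of $p_{i-1}$, and $\wt$ is that of $p_i$.

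By \eqref{ray2}, each factor is $O(e^{C|R|})$ as $R\to\pm\infty$. By Lemma~\ref{lem.lambda}, for $K$ large and $R\to+\infty$, it maps $X_K(p_{i-1})$ to $\lambda(\tau_{i-1})X_K(p_i)+O(e^{-LR})$. Here $L$ is arbitrary and $C$ does not depend on it. So, uniformly for $z$ in compact sets,
\[
J(p_0)=O(e^{C'|R|}),\qquad (J(p_0)-\Lambda)X_K(p_0)=O(e^{-L'R})\quad(R\to+\infty),
\]
where $L'\to\infty$ with $K$.

Fix $t$, and consider $J(s^\om t)$ as a meromorphic function of $s\in\BC^\times$. The first estimate shows that it has at most poles at $0$ and $\infty$, so it is rational. The second gives
\[
(J(s^\om t)-\Lambda)\,X(s^\om t,q)=0\quad\text{in }\BC((s))^r.
\]

Suppose that $q,t_1,\dots,t_N$ are algebraically independent. Then the entries of $X(s^\om t,q)$ are linearly independent over $\BC(s)$. Indeed, their coefficients lie in $\BQ(q,t)$, so a relation over $\BC[s]$ gives one over $\BQ[q,t,s]$. Decompose it for the grading $\deg s=1$, $\deg t_i=-\om_i$. This gives a relation between the entries of $X$ over $\BQ(q,t)$, which we have excluded. So $J=\Lambda I$ on a dense set, and hence everywhere.
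\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nahm}(b) and (c)]
Since $\det\Theta\neq0$, Lemma~\ref{lem.rel} for the word $S^4$ shows that $\lambda$ is not identically zero. Put
\[
\Om_S=\lambda^{-1}\Theta,\qquad\Om_T=I.
\]
Every word that equals $I$ is now assigned the identity. As $S$ and $T^{\pm1}$ generate $\SL_2(\BZ)$ as a monoid, we obtain a cocycle. It satisfies \eqref{inter} because the generators do, and $\Om_S$ is tempered. This proves (b).

Under the hypothesis of (c), let $E=\Om_SX(t,q)-X(\wt,\tq)$, with $\tau\in\BH$ very general. It has period $\tau$ in each variable, and is $O_\rho(e^{-LR})$ for every $L$ by Lemma~\ref{lem.lambda}. So $E(z+y\om)$ is a holomorphic function of $\e(y/\tau)$ in a punctured disc that vanishes to infinite order at the centre. Hence $E=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.series}]
We trade each Pochhammer symbol for a new summation variable, as in~\cite{KRSS}. Euler's identities read $F_0(a)=1/(a;q)_\infty$ and $F_1(a)=(qa;q)_\infty$. For $\ve\in\{0,1\}^p$ and an integer matrix $L$ with rows $L_j$, the definition \eqref{FB} gives
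\be\label{big}
F_{B'}(t,a)=\sum_{k\in\BN^N}c_B(k)\,t^k\prod_{j=1}^pF_{\ve_j}(q^{L_j\cdot k}a_j),\qquad
B'=\begin{pmatrix}B&L^{\mathsf T}\\L&\diag(\ve)\end{pmatrix}.
\ee
Also $(a;q)_\ell=F_1(a/q)F_0(q^\ell a)$ and $(a;q)_\ell^{-1}=F_0(a)F_1(q^{\ell-1}a)$. So \eqref{series} is a product of shifts of $F_{B'}(t,a)$ and of series $F_0(a_j)$, $F_1(a_j)$. The tensor product of the corresponding modules is strongly modular. It is irreducible, since all factors but one have rank one, so it is the module generated by \eqref{series}.
\end{proof}

\subsection{Resonance}
We now restrict to a curve. The cocycle may have poles along it, but a shift of the basis removes them. In the next statement $t$ is a single variable.

\begin{proposition}\label{prop.res}
Let $(A,\Om)$ be strongly modular in $N$ variables. Let $\om,v\in\BZ^N$ span a space that contains a generic vector. For all $\mu\in\BZ^N$ outside finitely many affine hyperplanes,
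\[
\hat A=A_\om(q^\mu t^\om e^{\eta v},q)\quad\text{lies in}\quad\GL_r\big(\BQ(q,t)[[\eta]]\big),
\]
and for every $m\geq1$ the system $\s Y=\hat AY\bmod\eta^m$, of rank $rm$ over $\BQ(q,t)$, is strongly modular.
\end{proposition}

\begin{proof}
A nonzero polynomial $P$ satisfies $P(q^\mu,q)\ne0$ for $\mu$ outside finitely many hyperplanes. Applied to the denominators of $A_\om^{\pm1}$, this gives the first claim.

In the basis $\s^\mu e$, the system is obtained by shifting all variables by $q^\mu$. By \eqref{inter}, its cocycle $\hat\Om$ satisfies
\[
\hat\Om_S(z,\tau)=\Om_S(z+(\tau-1)\mu,\tau).
\]
Choose $h,P,\tilde P$ so that $hP\tilde P\,\Om_S$ is holomorphic near $(z,\tau)=(0,1)$. The substitution above fixes this point. So $\hat\Om_S$ becomes holomorphic near $(0,1)$ after multiplication by a function whose restriction to $z=0$ is $h(\tau)P(q^\mu,q)\tilde P(\tq^\mu,\tq)$. Excluding finitely many more hyperplanes, this is nonzero. Hence the polar set of $\hat\Om_S$ meets $\{0\}\times\BC'$ in a discrete set.

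We may therefore put $z=y\om+\eta v/(2\pi i)$ in each $\hat\Om_\gamma$, and expand it as $\sum_{i\ge0}\hat\Om_\gamma^{(i)}(y,\tau)\eta^i$. Since $\gamma$ sends $\eta$ to $\eta/j_\gamma$, the block triangular matrices
\be\label{jets}
\big(j_\gamma^{\,i}\,\hat\Om_\gamma^{(i-l)}\big)_{0\le l\le i<m}
\ee
satisfy \eqref{coc} and \eqref{inter} for the truncated system. They are invertible by \eqref{coc}.

It remains to see that they are tempered for $\gamma=S$. On a given strip, $\hat\Om_S$ is a holomorphic matrix of exponential growth divided by a product $hP\tilde P$. The Taylor coefficients in $\eta$ of the numerator have exponential growth, by Cauchy's estimates. The restrictions of $P$ and $\tilde P$ are nonzero, because the span of $\om$ and $v$ contains a generic vector. So their inverses are Laurent series in $\eta$ with coefficients in $\BQ(q,t)$ and in $\BQ(\tq,\wt)[\tau^{\pm1}]$, respectively.
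\end{proof}

\section{Proof of Theorem~\ref{thm.sums} and Corollary~\ref{cor.appl}}

\subsection{Reduction to Nahm series}\label{sub.red}
We first remove the constants $\zeta_jq^{\alpha_j}$ from \eqref{proper}. If $x^D=q^m$ with $m\ge1$, then $(x;q)_\ell$ is one of the factors in
\[
\frac{(q;q)_{m-1+D\ell}}{(q;q)_{m-1}}=\prod_{i=0}^{D-1}\ \prod_{y^D=q^{m+i}}(y;q)_\ell.
\]
So we may assume that only symbols $(q;q)_\ell$ occur in the denominator. For the numerator we use the $q$-binomial theorem
\[
(x;q)_\ell=\sum_{i=0}^\ell(-x)^iq^{i(i-1)/2}\frac{(q;q)_\ell}{(q;q)_i(q;q)_{\ell-i}},
\]
at the cost of more summation variables.

By Gordan's lemma and a theorem of Eilenberg and Sch\"utzenberger~\cite{ES}, the lattice points of a rational polyhedron form a finite disjoint union of sets $g_0+\BN g_1+\dots+\BN g_N$, with $g_1,\dots,g_N$ linearly independent. On such a set, $n=n_0+w\cdot k$ with $k\in\BN^N$, and all $w_i$ are positive because the fibres of $\Pi$ are finite.

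Split $k$ further into congruence classes. We can then assume that $\zeta_0^{\ell_0}$ is constant and that $Q-Q(0)$ has integer coefficients. Thus $Q-Q(0)$ is $(k\cdot Bk+\nu\cdot k)/2$ plus an integral linear form, where $B$ has even diagonal $\nu$. Multiply and divide by $\prod_i(q;q)_{k_i}$, and use $(q;q)_\ell=(q;q)_\infty/(q^{1+\ell};q)_\infty$. It follows that $f$ is a linear combination, over $\BC((q^{1/D}))$, of shifts of sequences
\be\label{basic}
f(n)=\sum_{k\in\BN^N,\ w\cdot k=n}c_B(k)\,q^{\mu'\cdot k}\prod_jF_{\ve_j}(q^{L_j\cdot k+\mu''_j}),
\ee
in which each $F_{\ve_j}$ has the form $(q^{1+\ell};q)_\infty^{\pm1}$ with $\ell\ge0$. The module of a linear combination is a subquotient of the direct sum of the modules of its terms. So it suffices to treat \eqref{basic}.

\subsection{Deformation}\label{sub.deform}
We prove Theorem~\ref{thm.sums}(a). From now on $F_{B'}$ is evaluated by the right side of \eqref{big}, with $F_0$ and $F_1$ as infinite products.

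The generating series of \eqref{basic} is $F_{B'}(q^{\mu_0}t^\om)$, where $\mu_0=(\mu',\mu'')$ and $\om=(w,0)$. For the sequence itself, enlarge $B'$ by inserting two more factors $F_1(q^{-w\cdot k}a_+)F_1(q^{w\cdot k}a_-)$. At $a_\pm=q^{\pm n}$ their product is $(q;q)_\infty^2$ if $w\cdot k=n$, and zero otherwise. So
\[
(q;q)_\infty^2\,f(n)=F_{B'}(q^{\mu_0}t^\om)\big|_{t=q^n},
\]
where now $\mu_0=(\mu',\mu'',0,0)$ and $\om=(0,0,1,-1)$.

Choose a vector $v$ with nonzero entries, generic for the cocycle of $M_{B'}$ and for its polynomial $P_0$. In the second case, subtract a multiple of $\om$ so that the $a_+$-entry of $v$ is zero. For an integer vector $\mu$ define
\[
H(\mu)=F_{B'}(q^\mu t^\om e^{\eta v}).
\]
Each factor $F_0$ has at most a simple pole at $\eta=0$. In the first case $H(\mu)$ therefore lies in $\BQ((q))((t))((\eta))$. In the second case $t=q^n$, and the factor containing $a_+$ is undeformed, so the sum over $k$ is finite. Then $H(\mu)$ is a sequence with values in $\BQ((q))((\eta))$. In both cases the constant term in $\eta$ of $H(\mu_0)$ is the object we want, and $\s H(\mu)=H(\mu+\om)$.

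The equations \eqref{Ri} for $B'$ follow from the functional equations of $F_0$ and $F_1$ and a shift of $k$ in \eqref{big}. So $H$, as a function of $\mu$, satisfies every relation that holds in $\calN_{B'}$. The shifts of $P_0$ remain nonzero under our substitution (for large $n$, in the second case). Take $\mu$ as in Proposition~\ref{prop.res}, and let $Y=(H(\mu+k_j))_j$. Lemma~\ref{lem.gen} gives
\be\label{Y}
\s Y=\hat AY,\qquad H(\mu_0)=\sum_jr_jY_j,\qquad r_j\in\BQ(q,t,e^\eta)\subset\BQ(q,t)((\eta)).
\ee
For some $m_0$, the vector $\eta^{m_0}Y$ has no pole. In the second case $m_0$ can be taken independent of $n$, because $\hat A$ is regular at $t=q^n$, $\eta=0$ for all large $n$.

Thus $\eta^{m_0}Y\bmod\eta^m$ solves the strongly modular system of Proposition~\ref{prop.res}. The span of its entries over $\BQ(q,t)$ is a quotient of the corresponding module. By \eqref{Y}, this span contains the constant term of $H(\mu_0)$ when $m$ is large.\qed

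\subsection{Irreducible constituents}
We prove Theorem~\ref{thm.sums}(b). By part (a), we may assume that $M$ is strongly modular. Write $A=A_1$, and fix a very general $\tau\notin\BR$. Call a subspace $W\subset\BC(t)^r$ \emph{stable} if $A(t)W(t)=W(qt)$. Stable subspaces correspond dually to submodules of $M\otimes\BC(t)$.

Let $W$ be stable of dimension $k$, with rational Pl\"ucker vector $p$. Then $(\wedge^kA)p(t)=a(t)p(qt)$ for some $a\in\BC(t)^\times$. Factoring $a$, we solve $\chi(z+\tau)=a(t)\chi(z)$ by a product of translates of $\varphi^{\pm1}$ and a function $\e(\kappa z^2/2\tau+\beta z)$ with $\kappa\in\BZ$. The vector $\chi\cdot(\wedge^k\Om_S)p$ has period $\tau$. In each strip it has finitely many poles and exponential growth, so it is rational in $\wt$. Hence $\Om_SW$ is defined over $\BC(\wt)$, and it is stable by \eqref{inter}.

Each $\Om_\gamma$ therefore induces an isomorphism between the lattices of submodules at $\tau$ and at $\gamma\tau$. In particular it preserves the socle filtration. In characteristic zero this filtration commutes with extension of constants, so it is defined over $\BQ(q,t)$. Passing to a graded piece, we may assume that $M$ is semisimple. Then $\Om_\gamma$ maps isotypic components over $\BC(t)$ to isotypic components.

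Let $W$ be the stable subspace belonging to the isotypic summand $M_0^{\oplus m}$ of $M$. For very general $\tau$, each meromorphic subbundle $\Om_\gamma^{-1}(W\circ\gamma)$ is a sum of isotypic components. So there are at most $2^r$ such subbundles on each half-plane, and the stabiliser $\Gamma$ of $W$ has finite index. The restriction of $\Om$ to $\Gamma$ and $W$ is the required cocycle.\qed

\subsection{Colored Jones polynomials and Nahm sums}
The $R$-matrix state sum writes the colored Jones polynomial of a knot in the form \eqref{proper}; see~\cite{GL}. So Corollary~\ref{cor.appl}(a) follows from Theorem~\ref{thm.sums}.

For part (b), split $k$ into congruence classes as in Section~\ref{sub.red}. The powers of $(q;q)_\infty$ cancel, and the sum becomes a $\BQ(q^{1/D})$-linear combination of values $F_{B'}(q^{\mu_0})$. Here $B$ is positive definite and $L$ has non-negative entries. So $F_{B'}$ converges near $0$, and \eqref{big} continues it meromorphically.

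Apply Section~\ref{sub.deform} with $\om=0$. Now $Y$ is a meromorphic function of $(\eta,\tau)$, and Theorem~\ref{thm.nahm}(c) gives $Y(\eta/j_\gamma,\gamma\tau)=\hat\Om_\gamma Y(\eta,\tau)$. Hence the first $m$ coefficients of $\eta^{m_0}Y$ transform by $j_\gamma^{-m_0}$ times \eqref{jets}. By \eqref{Y}, their span contains $F_{B'}(q^{\mu_0})$ for large $m$.\qed

\section{A $q$-difference equation that is not modular}
We prove Theorem~\ref{thm.counter}. Put $u(t)=t^2/(1-t)^2$. The sequence \eqref{harm} satisfies $f(n+1)-f(n)=u(q^{n+1})$. It is not a rational function of $q^n$, since $u(qt)$ has a single pole and so is not of the form $v(qt)-v(t)$. Hence its module has the basis $(1,f)$, with
\[
A_n=\begin{pmatrix}1&0\\u_n&1\end{pmatrix},\qquad
u_n(t,q)=\begin{cases}\ \ \sum_{i=1}^nu(q^it),&n\ge0,\\-\sum_{i=n+1}^0u(q^it),&n<0.\end{cases}
\]

Suppose that $\Om=\Om_\gamma$ is an invertible meromorphic solution of \eqref{inter} on $\BC\times\BC_\gamma$. Choose an irrational real $\tau$ with $j=c\tau+d>0$ at which $\Om$ restricts to an invertible meromorphic matrix in $z$. Then $j\ne1$, and neither $q$ nor $\e(\gamma\tau)$ is a root of unity. For $\ell=m+n\tau$ put $n'=dn-cm=jn-c\ell$, and let $\tilde u_{n'}=u_{n'}(\e(z/j),\e(\gamma\tau))$. Equation~\eqref{inter} reads
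\be\label{ce}
\Om(z+\ell)=\begin{pmatrix}1&0\\\tilde u_{n'}&1\end{pmatrix}\Om(z)\begin{pmatrix}1&0\\-u_n&1\end{pmatrix}.
\ee

We compare principal parts at $z=0$. With $\eta=2\pi iz$, the principal part of $u(\e(z))$ is $\pi(\eta)=\eta^{-2}+\eta^{-1}$. So that of $u_n$ is $0$ for $n\ge0$ and $-\pi(\eta)$ for $n<0$. There are nonzero $\ell\to0$ with $n\to+\infty$, and others with $n\to-\infty$. In both cases $n'$ eventually has the sign of $n$. Moreover, $\Om$ is eventually holomorphic at $\ell$, since its poles are discrete.

The first sequence shows that $\Om$ is holomorphic at $0$. The entry $\Om_{12}$ has a dense group of periods, so it is constant. The relation $\Om_{11}(z+\ell)=\Om_{11}(z)-\Om_{12}u_n$, along the second sequence, forces $\Om_{12}=0$. Then $\Om_{11}$ and $\Om_{22}$ also have dense periods, so they are nonzero constants. The last entry of \eqref{ce} is
\[
\Om_{21}(z+\ell)=\Om_{21}(z)+\Om_{11}\tilde u_{n'}-\Om_{22}u_n.
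\]
Along the second sequence it gives $\Om_{11}\,\pi(\eta/j)=\Om_{22}\,\pi(\eta)$, that is,
\[
j^2\,\Om_{11}=\Om_{22}=j\,\Om_{11}.
\]
So $j=1$, a contradiction.\qed

\smallskip
The simple and the double pole of $u$ transform with different weights, and a module of rank two has room for only one of them. The larger system of Proposition~\ref{prop.res} keeps the weights apart through the factors $j_\gamma^{\,i}$ in \eqref{jets}.

\end{document}
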